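\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nm}[1]{\|#1\|_{\mathcal M}}

\begin{document}

\title{Higher order fractional Leibniz rule via imaginary powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher order fractional Leibniz rule of Fujiwara, Georgiev, and Ozawa
is deduced from H\"older's inequality and the $L^p$ bounds for the Riesz
transforms and the imaginary powers of the Laplacian.
The argument uses no bilinear multiplier theorem, square function,
maximal function, or interpolation.
\end{abstract}

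\maketitle

\section{Introduction}

The study of nonlinear evolution equations in Sobolev spaces requires
a substitute for the Leibniz rule for $D^s=(-\Delta)^{s/2}$ on $\R^n$.
After the work of Kato and Ponce \cite{KP}, it was shown by
Kenig, Ponce, and Vega \cite{KPV} that
\begin{equation}\label{eq:KPV}
\|D^s(fg)-fD^sg-gD^sf\|_{L^p}
\le C\|D^{s_1}f\|_{L^{p_1}}\|D^{s_2}g\|_{L^{p_2}}
\end{equation}
when $s_1,s_2\ge0$, $0<s=s_1+s_2<1$, and
\begin{equation}\label{eq:p}
1<p,p_1,p_2<\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
Fujiwara, Georgiev, and Ozawa \cite{FGO} found correction terms
which extend \eqref{eq:KPV} to every order $s$.
Their proof applies the Coifman--Meyer theorem \cite{CM78}
to the interactions of a low and a high frequency,
and the Littlewood--Paley and Fefferman--Stein inequalities
to those of comparable frequencies.
Li \cite{Li} obtained a related rule of every order,
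including endpoint cases not considered here,
by paraproduct estimates and vector-valued maximal inequalities.
For orders below two there are also a short proof by D'Ancona \cite{DA},
based on the square function $g^*_\lambda$ and valid for a restricted range of indices,
and proofs by harmonic extension due to Lenzmann and Schikorra \cite{LS};
see \cite{CG} for related pointwise identities.

The purpose of this note is to prove the theorem of \cite{FGO},
for all orders and indices, without these tools.
The starting point is that the operator
\begin{equation}\label{eq:model}
(F,G)\longmapsto D^{i\tau_3}\big(D^{i\tau_1}F\cdot D^{i\tau_2}G\big),
\qquad \tau_1,\tau_2,\tau_3\in\R,
\end{equation}
maps $L^{p_1}\times L^{p_2}$ to $L^p$, by H\"older's inequality
and the boundedness of $D^{i\tau}$.
Its symbol $|\xi|^{i\tau_1}|\eta|^{i\tau_2}|\xi+\eta|^{i\tau_3}$
is a plane wave in the logarithms of the sides of a triangle.
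The symbol of the remainder in the Leibniz rule is rotation invariant,
so it depends only on the same triangle.
We shall see that Fourier inversion expresses the remainder,
up to Riesz transforms, as an absolutely convergent superposition
of the operators \eqref{eq:model}.

Superposition of imaginary powers is an old device.
Coifman and Meyer \cite{CM75} applied Mellin analysis to Calder\'on's
commutators on the line, and Cowling \cite{Co} applied it to spectral
multipliers and maximal operators.
Our closest model is the integral formula for a bounded ratio
due to Potapov and Sukochev \cite[Lemma 6]{PS},
used for multilinear Schur multipliers in \cite{PSS}.
Lemma \ref{lem:rules}\,(iii) below rests on a version of that formula
which is uniform in the exponent.
The splitting into three frequency regions and the use of Taylor's formula
come from \cite{FGO}.
What we add is the observation that the triangle inequality
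brings the whole remainder within reach of this device,
including the paraproduct cutoff (Lemma \ref{lem:para}).

We now fix the notation.
The Fourier transform is normalized by
$f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\,d\xi$.
Fix a non-negative $\varphi\in C_c^\infty((1/2,2))$ with
$\sum_{j\in\Z}\varphi(2^{-j}t)=1$ for $t>0$.
Let $P_j$ be the multiplier with symbol $\varphi(2^{-j}|\xi|)$
and let $P_{\le k}=\sum_{j\le k}P_j$.
Following \cite{FGO}, put
\[
A_s^m(0)(f,g)(x)=\iint e^{ix\cdot(\xi+\eta)}\,
\frac1{m!}\,\partial_\theta^m|\eta+\theta\xi|^s\Big|_{\theta=0}\,
\hat f(\xi)\hat g(\eta)\,d\xi\,d\eta,
\]
and consider the remainder
\[
R_s^\ell(f,g)=D^s(fg)-\sum_{k\in\Z}\sum_{m=0}^{\ell-1}
\Big(A_s^m(0)(P_{\le k-3}f,P_kg)+A_s^m(0)(P_{\le k-3}g,P_kf)\Big).
\]

\begin{Theorem}\label{thm}
Assume \eqref{eq:p}. If $\ell\ge1$ is an integer,
$0\le s_1,s_2\le\ell$, and $s=s_1+s_2$, then
\[
\|R_s^\ell(f,g)\|_{L^p}\le C\|D^{s_1}f\|_{L^{p_1}}\|D^{s_2}g\|_{L^{p_2}},
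\qquad f,g\in\mathcal S.
\]
For given $\ell$ and $\varphi$, the constant depends only on $n,p,p_1,p_2$.
\end{Theorem}

Theorem 1.1 of \cite{FGO} is the case $\ell-1\le s\le\ell$.
The dependence on $\ell$ is not displayed there, but it cannot be avoided;
see Remark \ref{rem}.
The two corollaries of \cite{FGO} follow from the same computation.

\begin{Corollary}\label{cor1}
Under \eqref{eq:p}, the estimate \eqref{eq:KPV} is valid for $f,g\in\mathcal S$
whenever $0\le s_1,s_2\le1$ and $s=s_1+s_2$.
\end{Corollary}

\begin{Corollary}\label{cor2}
Under \eqref{eq:p}, if $0\le s_1,s_2\le2$, $s=s_1+s_2\ge2$,
and $f,g\in\mathcal S$, then
\[
\|D^s(fg)-fD^sg-gD^sf+sD^{s-2}(\nabla f\cdot\nabla g)\|_{L^p}
\le C\|D^{s_1}f\|_{L^{p_1}}\|D^{s_2}g\|_{L^{p_2}}.
\]
\end{Corollary}

Section \ref{sec:2} gives three rules for multiplying bilinear symbols,
and Section \ref{sec:3} applies them to the remainder.

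\section{Preliminaries}\label{sec:2}

We quote one result. It is the linear Mikhlin multiplier theorem
for the symbols $|\xi|^{i\tau}$ and $\xi_j/|\xi|$.

\begin{Lemma}[{\cite[Chapter IV, Theorem 3]{St}}]\label{lem:lin}
For $1<r<\infty$, $\tau\in\R$, $1\le j\le n$, and $F\in L^2\cap L^r$,
\[
\|D^{i\tau}F\|_{L^r}\le C_{n,r}(1+|\tau|)^n\|F\|_{L^r},\qquad
\|\partial_jD^{-1}F\|_{L^r}\le C_{n,r}\|F\|_{L^r}.
\]
\end{Lemma}

\begin{Definition}
For $a\in L^\infty(\R^n\times\R^n)$ and $\hat F,\hat G\in L^1\cap L^2$, set
\[
T_a(F,G)(x)=\iint e^{ix\cdot(\xi+\eta)}a(\xi,\eta)
\hat F(\xi)\hat G(\eta)\,d\xi\,d\eta .
\]
Given exponents as in \eqref{eq:p}, let $\nm a\in[0,\infty]$ be the supremum of
$\|T_a(F,G)\|_{L^p}$ over all such $F,G$ with
$\|F\|_{L^{p_1}}\le1$ and $\|G\|_{L^{p_2}}\le1$.
\end{Definition}

Note that $T_a(F,G)\in L^2$ by Young's inequality.
Since $T_1(F,G)=FG$, H\"older's inequality says that $\nm1\le1$.
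By Fubini's theorem and Minkowski's inequality,
\begin{equation}\label{eq:Mink}
\Big\|\int a_\tau\,d\mu(\tau)\Big\|_{\mathcal M}
\le\int\nm{a_\tau}\,d|\mu|(\tau)
\end{equation}
for a finite complex measure $\mu$ and a uniformly bounded,
jointly measurable family $a_\tau$.

We disregard the null set on which $\xi$, $\eta$, or $\xi+\eta$ vanishes,
and describe the shape of the triangle by
\[
u=\frac{|\xi|}{|\eta|},\qquad v=\frac{|\xi+\eta|}{|\eta|},\qquad
\kappa=\frac{\xi\cdot\eta}{|\xi||\eta|}.
\]
These variables satisfy
\begin{equation}\label{eq:tri}
v^2=1+2\kappa u+u^2,\qquad |v-1|\le u\le v+1.
\end{equation}

\begin{Lemma}\label{lem:rules}
Let $\nm a<\infty$, and let $q$ be one of $u$, $1/u$, $v$.
\begin{enumerate}
\item[(i)] $\nm{\kappa a}\le C\nm a$.
\item[(ii)] Suppose that $b\in C^\infty((0,\infty)^2)$ satisfies $b(t,2r)=b(t,r)$
and vanishes for $t$ outside a compact set $K\subset(0,\infty)$.
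Then $\nm{b(q,|\eta|)\,a}\le C_b\nm a$.
\item[(iii)] Suppose that $a=0$ wherever $q>20$.
Then $\nm{q^\sigma a}\le Ce^{4\sigma}\nm a$ for all $\sigma\ge0$.
\end{enumerate}
Here $C$ depends only on $n,p,p_1,p_2$, while $C_b$ depends also on $K$
and on a bound for the $C^{2n+3}$ norm of $b$ on $K\times[1,2]$.
\end{Lemma}

\begin{proof}
Multiplying $a$ by a bounded function of $\xi$, of $\eta$, or of $\xi+\eta$
amounts to applying a linear multiplier to $F$, to $G$, or to $T_a(F,G)$.
Hence Lemma \ref{lem:lin} gives (i), and also
\begin{equation}\label{eq:wave}
\nm{q^{i\tau}|\eta|^{i\nu}a}\le C(1+|\tau|+|\nu|)^{2n}\nm a,
\qquad \tau,\nu\in\R.
\end{equation}

(ii) The smooth function $b(e^y,e^z)$ is compactly supported in $y$
and has period $\log2$ in $z$.
Fourier inversion and integration by parts give
\[
b(q,|\eta|)=\sum_{\nu\in(2\pi/\log2)\Z}\int_\R
c(\tau,\nu)\,q^{i\tau}|\eta|^{i\nu}\,d\tau,\qquad
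|c(\tau,\nu)|\le C_b(1+|\tau|+|\nu|)^{-2n-3}.
\]
Multiply by $a$ and apply \eqref{eq:Mink} and \eqref{eq:wave}.

(iii) Fix a non-negative $\beta\in C_c^\infty((3,4))$ with integral $1$,
and let $\gamma(\tau)=\int e^{-i\tau z}\beta(z)\,dz$.
Recall that $e^{-|y|}=\pi^{-1}\int_\R e^{i\tau y}(1+\tau^2)^{-1}d\tau$.
If $q\le20$, then $\log q<3$, and therefore
\[
q^\sigma\int e^{-\sigma z}\beta(z)\,dz
=\int e^{-\sigma|\log q-z|}\beta(z)\,dz
=\int_\R q^{i\sigma\tau}\,\gamma(\sigma\tau)\,\frac{d\tau}{\pi(1+\tau^2)}.
\]
The integral on the left is at least $e^{-4\sigma}$.
Since $\gamma$ is a Schwartz function, \eqref{eq:wave} gives
$|\gamma(\sigma\tau)|\,\nm{q^{i\sigma\tau}a}\le C\nm a$ for all $\sigma$ and $\tau$.
Multiply by $a$ and apply \eqref{eq:Mink}.
\end{proof}

\section{Proofs of Theorem \ref{thm} and Corollaries \ref{cor1} and \ref{cor2}}
\label{sec:3}

The paraproduct $\sum_kP_{\le k-3}f\,P_kg$ has the symbol
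\[
\lambda(\xi,\eta)=\sum_{k\in\Z}\sum_{j\le k-3}
\varphi(2^{-j}u|\eta|)\,\varphi(2^{-k}|\eta|).
\]
This is a smooth function of $(u,|\eta|)\in(0,\infty)^2$ with values in $[0,1]$,
unchanged when $|\eta|$ is doubled and $u$ is kept fixed.
The term with indices $j,k$ vanishes unless $2^{j-k-2}<u<2^{j-k+2}$,
and the sum over all $j,k$ is $1$. Thus
\begin{equation}\label{eq:supp}
\lambda=1\quad\text{if }u\le1/16,\qquad \lambda=0\quad\text{if }u\ge1/2.
\end{equation}
Fix $\chi\in C_c^\infty((0,2))$ equal to $1$ on $[1/2,3/2]$.
Since $|v-1|\le u$, we have
\begin{equation}\label{eq:chi}
\lambda=\chi(v)\lambda .
\end{equation}

\begin{Lemma}\label{lem:para}
$\nm\lambda<\infty$.
\end{Lemma}

\begin{proof}
Where $\chi(v)(1-\lambda)\ne0$, we have $1/16<u\le v+1<3$.
Choose $\widetilde\chi\in C_c^\infty((0,\infty))$ equal to $1$ on $[1/16,3]$.
Then \eqref{eq:chi} becomes
\[
\lambda=\chi(v)-\chi(v)\cdot\widetilde\chi(u)(1-\lambda).
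\]
Lemma \ref{lem:rules}\,(ii) applies to both factors $\chi(v)$ and
$\widetilde\chi(u)(1-\lambda)$, and $\nm1\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Write $a^*(\xi,\eta)=a(\eta,\xi)$.
Let $S(u,\kappa)$ be the Taylor polynomial of order $\ell-1$ at $u=0$
of the function $u\mapsto(1+2\kappa u+u^2)^{s/2}$.
Replacing $\xi$ by $\theta\xi$, with $\theta>0$, replaces $u$ by $\theta u$
and preserves $\kappa$. So $\sum_{m<\ell}A_s^m(0)$ has the symbol $|\eta|^sS(u,\kappa)$.
This is $O(|\eta|^s)$ where $\lambda\neq0$,
so the sums over $k$ may be taken under the integral sign. We obtain
$R_s^\ell(f,g)=T_\rho(D^{s_1}f,D^{s_2}g)$, where
\[
\rho=\rho^\ell_{s_1,s_2}
=\frac{|\xi+\eta|^s-\lambda|\eta|^sS(u,\kappa)-\lambda^*|\xi|^sS(1/u,\kappa)}
{|\xi|^{s_1}|\eta|^{s_2}}.
\]
It suffices to show that $\rho$ is bounded and
\begin{equation}\label{eq:goal}
\nm{\rho^\ell_{s_1,s_2}}\le C
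\qquad\text{whenever}\quad s_1\le\ell,\quad s_2\le\ell,\quad s=s_1+s_2\ge0.
\end{equation}
We split
\[
\rho=(1-\lambda-\lambda^*)\,u^{-s_1}v^s+a_1+a_2^*,\qquad
a_j=\lambda\,u^{-s_j}\big(v^s-S(u,\kappa)\big).
\]

By \eqref{eq:supp}, the factor $(1-\lambda-\lambda^*)u^{-s_1}$
vanishes unless $1/16\le u\le16$, and then $v\le17$.
The first term is therefore estimated by Lemma \ref{lem:rules}\,(ii) with $q=u$,
followed by (iii) with $q=v$ and $\sigma=s$.

For $a_1$, expand $v^s=(1+w)^{s/2}$ in powers of $w=v^2-1=u(2\kappa+u)$:
\[
v^s=\sum_{m=0}^{\ell-1}\binom{s/2}{m}u^m(2\kappa+u)^m+u^\ell(2\kappa+u)^\ell h(v),
\]
where
\[
h(v)=\ell\binom{s/2}{\ell}\int_0^1(1-\theta)^{\ell-1}
(1-\theta+\theta v^2)^{s/2-\ell}\,d\theta
\]
is smooth for $v>0$.
For fixed $\kappa$, the term containing $h$ is $O(u^\ell)$ as $u\to0$.
Hence $S$ consists of the monomials of the sum over $m$
whose degree in $u$ is less than $\ell$.
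That sum thus equals $S+u^\ell Q$ with a polynomial $Q(u,\kappa)$,
and by \eqref{eq:chi},
\[
a_1=u^{\ell-s_1}\Big(Q(u,\kappa)+(2\kappa+u)^\ell\,(\chi h)(v)\Big)\lambda .
\]
This is a finite linear combination of symbols obtained from $\lambda$
by multiplication by powers of $\kappa$, by $(\chi h)(v)$,
and by non-negative powers of $u$.
As $\nm\lambda<\infty$ and $\lambda=0$ for $u\ge1/2$,
these three operations are covered by Lemma \ref{lem:rules}\,(i), (ii), and (iii).
The term $a_2^*$ is treated in the same way,
with $(s_1,p_1)$ and $(s_2,p_2)$ interchanged.

Finally, the pairs $(s_1,s_2)$ in \eqref{eq:goal} form a compact set.
The exponents, the coefficients of $Q$, and the $C^{2n+3}$ norms used above
are bounded on it, and the sets $K$ are fixed.
So the constant in \eqref{eq:goal} is independent of $s_1,s_2$.
\end{proof}

\begin{Remark}\label{rem}
The constant must grow with $\ell$.
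Take $p=2$, $p_1=p_2=4$, $(s_1,s_2)=(\ell,0)$, and $f=g\in\mathcal S\setminus\{0\}$
with $\hat f$ supported within distance $1/5$ of a unit vector.
The correction terms vanish by \eqref{eq:supp}.
Plancherel's theorem gives $\|D^\ell(f^2)\|_{L^2}\ge(8/5)^\ell\|f^2\|_{L^2}$,
and the Hausdorff--Young inequality gives $\|D^\ell f\|_{L^4}\le C_f(6/5)^\ell$.
Hence $C\ge c\,(4/3)^\ell$ with $c>0$ independent of $\ell$.
\end{Remark}

\subsection{Proof of Corollary \ref{cor1}}
For $s_1,s_2\ge0$, put
\[
\omega=(1-\lambda)u^{-s_1}+\big((1-\lambda)u^{-s_2}\big)^*.
\]
Since $1-\lambda=0$ for $1/u\ge16$,
Lemma \ref{lem:para} and Lemma \ref{lem:rules}\,(iii) with $q=1/u$
give $\nm\omega<\infty$.
For $\ell=1$ we have $S=1$, so that
\[
\frac{|\xi+\eta|^s-|\eta|^s-|\xi|^s}{|\xi|^{s_1}|\eta|^{s_2}}
=\rho^1_{s_1,s_2}-\omega .
\]
The corollary now follows from \eqref{eq:goal}. \qed

\subsection{Proof of Corollary \ref{cor2}}
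For $\ell=2$ we have $S=1+s\kappa u$, so that
\[
\frac{|\xi+\eta|^s-|\eta|^s-|\xi|^s-s|\xi+\eta|^{s-2}\,\xi\cdot\eta}
{|\xi|^{s_1}|\eta|^{s_2}}
=\rho^2_{s_1,s_2}-s\kappa\,\rho^1_{s_1-1,s_2-1}-\omega .
\]
Because $s_1,s_2\le2$ and $s\ge2$, the bound \eqref{eq:goal}
applies to both symbols $\rho$ on the right.
Lemma \ref{lem:rules}\,(i) accounts for the factor $\kappa$. \qed

\end{document}
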